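\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\QB}{\mathbf{Q}}
\newcommand{\aB}{\mathbf{a}}
\newcommand{\bB}{\mathbf{b}}
\newcommand{\fB}{\mathbf{f}}
\newcommand{\gB}{\mathbf{g}}
\newcommand{\pt}{\partial}
\newcommand{\Dx}{|\nabla|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remarks*}{Remarks}

\begin{document}

\title[Traveling Half-Wave Maps]{A Short Proof of the Classification of Traveling Half-Wave Maps into $\Ss^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

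\begin{abstract}
Lenzmann and Schikorra determined all finite-energy traveling solitary waves of the half-wave maps equation
$$
\pt_t \uu + \uu \wedge \Dx \uu = 0
$$
with target $\Ss^2$: the profiles are given by finite Blaschke products for velocities $|v|<1$, and they are constant for $|v| \geq 1$. We prove both statements, for arbitrary weak solutions of the profile equation, by one short argument. A trace computation shows that the Fourier coefficients of positive index of the profile, lifted to the circle, are multiples of a single null vector. No regularity theory, minimal surfaces, factorization of inner functions, or well-posedness theory is used.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the {\bf half-wave maps equation}
\begin{equation} \tag{H-WM} \label{eq:hwm}
\pt_t \uu + \uu \wedge \Dx \uu = 0,
\end{equation}
where $\uu(t,\cdot)$ maps $\R$ into the unit sphere $\Ss^2 \subset \R^3$, $\wedge$ is the vector product, and $\Dx$ is the Fourier multiplier with symbol $|\xi|$. The associated energy $E[\uu] = \frac12 \int_\R \uu \cdot \Dx \uu \, dx$ is conformally invariant. Our aim is an elementary proof of the classification of finite-energy traveling waves due to Lenzmann and Schikorra \cite{LS}.

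Let us recall the known approaches. For $|v|<1$, the proof in \cite{LS} has three stages. First, weak profiles are shown to be smooth, by extending the regularity theory of Da Lio and Rivi\`ere \cite{DR} with commutator estimates and an iteration in Morrey spaces. Next, two Hopf differentials and the Weierstrass representation show that the harmonic extension is a flat minimal disk, in the spirit of Nitsche \cite{Ni}. Finally, the canonical factorization of inner functions leads to Blaschke products; for half-harmonic maps into $\Ss^1$ see also Millot and Sire \cite{MS}. The case $|v| \geq 1$ is treated separately by a Pohozaev identity.

The work closest to ours is the recent paper \cite{GL26} by G\'erard and Lenzmann. They construct a global flow on the energy space, for all complex Grassmannian targets, and they consider profiles which this flow moves by translation. From the explicit formula for the Lax propagator they deduce that the Toeplitz operator $T$ of such a profile satisfies
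\begin{equation} \label{eq:cubic}
(T+v)(1-T^2)=0
\end{equation}
(in the sign convention of \eqref{eq:hwm}, which is opposite to theirs). This gives rationality, energy quantization, and triviality for $|v| \geq 1$ without elliptic regularity; see \cite[Theorem 1.4]{GL26}. The argument rests on their global well-posedness theorem. Moreover, as explained after Definition 1.1 there, it is not formulated for all weak traveling waves, because uniqueness of weak solutions is not available.

We shall obtain \eqref{eq:cubic} in a few lines directly from the weak profile equation. We then observe that planarity of the profile follows by subtracting two matrix entries.

\section{The Classification Theorems}

A {\bf traveling solitary wave} with velocity $v \in \R$ is a solution $\uu(t,x) = \QB(x-vt)$ of \eqref{eq:hwm} with $\QB \in \dot H^{\frac12}(\R;\Ss^2)$. Thus $\QB$ is a weak solution of
\begin{equation} \label{eq:profile}
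\QB \wedge \Dx \QB - v \pt_x \QB = 0 .
\end{equation}
The following are Theorems 1 and 2 of \cite{LS}.

\begin{thm}[Profiles with $|v|<1$] \label{thm:small}
Let $|v|<1$. The solutions $\QB \in \dot H^{\frac12}(\R;\Ss^2)$ of \eqref{eq:profile} are exactly the maps
$$
\QB(x) = R \left( \sqrt{1-v^2}\, \mathrm{Re}\, \mathcal{B}(x), \ s \sqrt{1-v^2}\, \mathrm{Im}\, \mathcal{B}(x), \ s v \right),
$$
where $R \in SO(3)$, $s \in \{\pm 1\}$, and $\mathcal{B}$ is a {\bf finite Blaschke product}
\begin{equation} \label{eq:blaschke}
\mathcal{B}(z) = e^{\im \vartheta} \prod_{k=1}^m \frac{\lambda_k (z-a_k) - \im}{\lambda_k (z-a_k) + \im}
\end{equation}
with $m \geq 0$, $\vartheta, a_k \in \R$, and $\lambda_k>0$.
\end{thm}

\begin{thm}[Profiles with $|v| \geq 1$] \label{thm:large}
Let $|v| \geq 1$. The solutions $\QB \in \dot H^{\frac12}(\R;\Ss^2)$ of \eqref{eq:profile} are exactly the constant maps.
\end{thm}

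\begin{remarks*}
1) Since $\mathrm{diag}(1,-1,-1) \in SO(3)$, the sign $s$ can be absorbed into $R$. We take $s=1$ from now on.

2) The method also classifies weak profiles with values in complex Grassmannians. This is done in Appendix \ref{sec:grass}, which is not needed for the two theorems above.
\end{remarks*}

\subsection{Comments on the Argument}
We lift $\QB$ to the circle and regard it as a Hermitian matrix $U$ with $U^2=1$. Let $T$ and $K$ be the Toeplitz and Hankel operators with symbol $U$. The profile equation says that the matrix of $A=(T+v)K$ has vanishing sums along its {\em antidiagonals}. As $K$ is a Hankel matrix, $AK^*$ then has vanishing sums along its {\em upper diagonals}. But $AK^*$ is self-adjoint, so all its diagonal sums vanish. It is therefore orthogonal, in the trace pairing, to every Toeplitz operator. Pairing it with $T+v$ gives $\Tr(A^*A)=0$.

Several ingredients are borrowed. The matrix formulation, the operators $T$ and $K$, and the identity \eqref{eq:TK} come from the work of G\'erard and Lenzmann \cite{GL18,GL24} on the Lax pair. The conclusion $A=0$ is equivalent to their identity \eqref{eq:cubic}. The weaker relation $\Tr(AK^*)=0$ corresponds to the Pohozaev identity in \cite{LS}. For quadratic relations among the Fourier coefficients of half-harmonic maps, see Da Lio \cite{Da}. Hankel operators were used earlier to classify traveling waves of the cubic Szeg\H{o} equation \cite{GG,Po}, and the passage from finite rank to rationality is Kronecker's classical argument; see \cite{Pe}. The new steps are the trace argument in Proposition \ref{prop:key} and its consequence, Corollary \ref{cor:null}. No result from the papers just cited is assumed below.

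\subsection*{Weak Solutions and Notation}
The space $\dot H^{\frac12}(\R;\Ss^2)$ consists of the measurable maps $\QB:\R \to \Ss^2$ with
$$
[\QB]^2 := \frac{1}{2\pi} \iint \frac{|\QB(x)-\QB(y)|^2}{|x-y|^2} \, dx \, dy < \infty .
$$
For maps with finite seminorm, the pairing $\int \fB \wedge \Dx \gB$ is given by
$$
\beta(\fB,\gB) = \frac{1}{2\pi} \iint \frac{(\fB(x)-\fB(y)) \wedge (\gB(x)-\gB(y))}{|x-y|^2} \, dx \, dy .
$$
Hence \eqref{eq:profile}, in the sense of distributions, means that
\begin{equation} \label{eq:weak}
\beta(\varphi \QB, \QB) + v \int \varphi' \, \QB = 0 \quad \text{for all } \varphi \in C_c^\infty(\R;\C).
\end{equation}
The products $\cdot$ and $\wedge$ are extended bilinearly to $\C^3$. We write $\zeta = e^{\im\theta}$ for points of $\Ss^1$ and $F_n = \frac{1}{2\pi}\int_0^{2\pi} F \zeta^{-n} \, d\theta$ for the Fourier coefficients of a function $F$ on $\Ss^1$. Finite matrices carry the Frobenius norm $|\cdot|$ and the trace $\tr$. For operators, we use the Hilbert--Schmidt norm $\|\cdot\|_{\mathrm{HS}}$ and the trace $\Tr$.

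\section{Proving the Theorems}

Until the last subsection, $v \in \R$ is arbitrary and $\QB \in \dot H^{\frac12}(\R;\Ss^2)$ satisfies \eqref{eq:weak}.

\subsection{The Equation in Fourier Variables}
Define $\uu : \Ss^1 \to \Ss^2$ by
$$
\uu(\zeta) = \QB(x), \qquad \zeta = e^{\im\theta} = \frac{x-\im}{x+\im}.
$$
Here $\theta$ increases from $0$ to $2\pi$ with $\theta'(x) = 2/(1+x^2)$, and
$$
|\zeta(x)-\zeta(y)|^2 = \theta'(x)\,\theta'(y)\,|x-y|^2 .
$$
So $[\,\cdot\,]$ and $\beta$ turn into the same double integrals on $\Ss^1$, with the kernel $|e^{\im\theta}-e^{\im\omega}|^{-2} \, d\theta \, d\omega$. Parseval's identity and $\int_0^{2\pi} |e^{\im p t}-1|^2 |e^{\im t}-1|^{-2} \, dt = 2\pi|p|$ give
\begin{equation} \label{eq:parseval}
[\fB]^2 = 2\pi \sum_{p \in \Z} |p| \, |\fB_p|^2, \qquad \beta(\fB,\gB) = 2\pi \sum_{p \in \Z} |p| \, \fB_{-p} \wedge \gB_p .
\end{equation}

We use the Pauli matrices in the form
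$$
\sigma(\aB) = \begin{pmatrix} a_3 & a_1 - \im a_2 \\ a_1 + \im a_2 & -a_3 \end{pmatrix} \quad \text{for } \aB \in \C^3,
$$
so that
\begin{equation} \label{eq:pauli}
\sigma(\aB)\sigma(\bB) = \aB \cdot \bB + \im \, \sigma(\aB \wedge \bB).
\end{equation}
Set $U = \sigma(\uu)$. Then $U=U^*$, $U^2=1$, and $\sum_p |p|\,|U_p|^2<\infty$.

\begin{lemma} \label{lem:fourier}
For every $n \geq 1$,
$$
\sum_{p \geq 1} \min(p,n) \, U_{n-p} U_p + v n \, U_n = 0 .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, the linear map
$$
\Lambda(\varphi) = \beta(\varphi\uu,\uu) + v \int_0^{2\pi} (\pt_\theta \varphi) \, \uu \, d\theta
$$
vanishes on $C_c^\infty(0,2\pi)$. It is continuous on $H^1(\Ss^1)$, because $[\varphi \uu] \leq \|\varphi\|_\infty [\uu] + [\varphi]$. Hence it vanishes on $H^1_0(0,2\pi)$, which contains $\zeta^{-n}-1$. Also $\Lambda(1) = \beta(\uu,\uu)=0$. Thus $\Lambda(\zeta^{-n})=0$, which by \eqref{eq:parseval} reads
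$$
\sum_{p \in \Z} |p| \, \uu_{n-p} \wedge \uu_p = \im v n \, \uu_n .
$$
By \eqref{eq:pauli}, this is $\sum_p |p| (U_{n-p}U_p - U_p U_{n-p}) = -2vnU_n$. Both halves of the sum converge absolutely by the Cauchy--Schwarz inequality. Replace $p$ by $n-p$ in the second half, and add $n \sum_p U_{n-p}U_p = n (U^2)_n = 0$. We get
$$
\sum_{p \in \Z} \big( |p| - |n-p| + n \big) \, U_{n-p}U_p = -2vn \, U_n .
$$
The weight equals $0$ for $p \leq 0$ and $2\min(p,n)$ for $p \geq 1$.
\end{proof}

\subsection{The Trace Argument}
Split $L^2(\Ss^1, \frac{d\theta}{2\pi};\C^2) = L^2_+ \oplus L^2_-$ into the frequencies $\geq 0$ and $<0$, with orthogonal projections $\Pi_\pm$. For a bounded matrix function $\Phi$, let $T_\Phi f = \Pi_+(\Phi f)$ on $L^2_+$. Put
$$
T = T_U \quad \text{and} \quad K : L^2_- \to L^2_+, \quad Kf = \Pi_+(Uf).
$$
Then $T=T^*$ and $K^* f= \Pi_-(Uf)$. From $U^2=1$ and $\Pi_+ + \Pi_- = 1$ we obtain
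\begin{equation} \label{eq:TK}
T^2 + KK^* = 1 .
\end{equation}
We write operators as matrices of $2\times2$ blocks, where the indices $j,l \geq 0$ label the modes $\zeta^j, \zeta^l$ of $L^2_+$ and $k \geq 1$ labels the mode $\zeta^{-k}$ of $L^2_-$. Thus
$$
(T_\Phi)_{jl} = \Phi_{j-l}, \qquad K_{jk} = U_{j+k}, \qquad \|K\|_{\mathrm{HS}}^2 = \sum_{n \geq 1} n |U_n|^2 < \infty .
$$
Consequently $A := (T+v)K$ is a Hilbert--Schmidt operator, with blocks
\begin{equation} \label{eq:A}
A_{jk} = \sum_{p \geq k} U_{j+k-p} \, U_p + v \, U_{j+k} .
\end{equation}

\begin{prop} \label{prop:key}
We have $(T+v)K=0$.
\end{prop}

\begin{proof}
Sum \eqref{eq:A} over $k=1,\dots,n$ with $j=n-k$. Each $p \geq 1$ occurs $\min(p,n)$ times, so Lemma \ref{lem:fourier} says precisely that
\begin{equation} \label{eq:anti}
\sum_{j+k=n} A_{jk} = 0 \quad \text{for all } n \geq 1 .
\end{equation}
Consider the trace class operator $C=AK^*$. For each $r \geq 0$, \eqref{eq:anti} gives
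$$
\sum_{j \geq 0} C_{j,j+r} = \sum_{j \geq 0} \sum_{k \geq 1} A_{jk} \, (U_{j+k+r})^* = \sum_{n \geq 1} \Big( \sum_{j+k=n} A_{jk} \Big) (U_{n+r})^* = 0 .
$$
The rearrangement is allowed because the double sum is absolutely bounded by $\|A\|_{\mathrm{HS}} \|K\|_{\mathrm{HS}}$. By \eqref{eq:TK}, the operator $C=(T+v)(1-T^2)$ is self-adjoint, and so $\sum_j C_{j+r,j}=0$ as well. Therefore every matrix-valued trigonometric polynomial $\Phi$ satisfies
$$
\Tr(K^* T_\Phi A) = \Tr(C T_\Phi) = \sum_{r \in \Z} \tr \Big( \Big( \sum_{l-j=r} C_{jl} \Big) \Phi_r \Big) = 0 .
$$
Now let $\Phi$ run through the Fej\'er means of $U+v$. They are uniformly bounded and converge to $U+v$ almost everywhere. By dominated convergence, $T_\Phi \to T+v$ strongly with bounded norms, and hence $T_\Phi A \to (T+v)A$ in Hilbert--Schmidt norm. In the limit,
$$
0 = \Tr \big( K^*(T+v)A \big) = \Tr(A^*A),
$$
and thus $A=0$.
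\end{proof}

\begin{cor} \label{cor:null}
For all $j,k \geq 1$ we have $U_jU_k=0$, that is,
$$
\uu_j \cdot \uu_k = 0 \quad \text{and} \quad \uu_j \wedge \uu_k = 0 .
$$
\end{cor}

\begin{proof}
By \eqref{eq:A}, $U_jU_k = A_{jk} - A_{j-1,k+1} = 0$. Now take the trace and the traceless part in \eqref{eq:pauli}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:small} and \ref{thm:large}} \label{sec:end}
Constant maps solve \eqref{eq:profile} for every $v$. For $|v|<1$, they are the maps with $m=0$ in Theorem \ref{thm:small}. In Steps 1 and 2, let $\QB$ be a nonconstant solution with some velocity $v \in \R$.

\subsubsection*{Step 1: The image is a circle}
By Corollary \ref{cor:null}, all $\uu_k$ with $k \geq 1$ are complex multiples of one vector $\aB \neq 0$ with $\aB \cdot \aB=0$. The vectors $\mathrm{Re}\,\aB$ and $\mathrm{Im}\,\aB$ are then orthogonal and of equal length. Since \eqref{eq:profile} is invariant under $SO(3)$, we may assume that $\aB=(1,-\im,0)$. Then $\sigma(\aB) = \left(\begin{smallmatrix} 0&0\\2&0 \end{smallmatrix}\right)$, so only the lower left entry of $U$ has positive frequencies. As $U$ is Hermitian and traceless, it follows that
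$$
U = \begin{pmatrix} c & \overline{w} \\ w & -c \end{pmatrix}, \qquad \uu = (\mathrm{Re}\, w, \mathrm{Im}\, w, c),
$$
where $c \in \R$ is constant and $w$ has no negative frequencies. We have $|w|^2 = 1-c^2$, and this number is positive because $\uu$ is not constant.

The range of $K$ is nonzero and consists of functions of the form $(0,h)$. The second component of $(T+v)(0,h)$ is $(v-c)h$. Hence Proposition \ref{prop:key} gives $c=v$. In particular $|v|<1$, which proves Theorem \ref{thm:large}.

\subsubsection*{Step 2: The Blaschke product}
By \eqref{eq:TK} and Proposition \ref{prop:key}, the compact operator $KK^*$ equals $1-v^2>0$ on the range of $K$. So this range has finite dimension, and the functions $\Pi_+(\zeta^{-k}w)$, $k \geq 1$, are linearly dependent. Choose $q = \sum_{k=1}^N \gamma_k \zeta^{-k} \not\equiv 0$ with $\Pi_+(qw)=0$. The frequencies of $qw$ lie between $-N$ and $-1$. Thus $w=(qw)/q$ is rational.

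Since $w$ is bounded and has no negative frequencies, it has no poles in the closed unit disk. Therefore
$$
\mathcal{B}(z) = \frac{1}{\sqrt{1-v^2}} \, w\Big( \frac{z-\im}{z+\im} \Big)
$$
is rational, bounded on the upper half-plane $\C_+$, and unimodular on $\R \cup \{\infty\}$. Let $a_k + \im/\lambda_k$, $1 \leq k \leq m$, be its zeros in $\C_+$, with multiplicity. Dividing $\mathcal{B}$ by the corresponding factors in \eqref{eq:blaschke} leaves a rational function without zeros or poles in $\C_+$ that is unimodular on $\R \cup \{\infty\}$. By the maximum principle for this function and its reciprocal, it is a constant $e^{\im\vartheta}$. Hence $\QB$ has the form stated in Theorem \ref{thm:small}.

\subsubsection*{Step 3: The converse}
This is the same direct check as in \cite{LS}. Let $|v|<1$, let $\mathcal{B}=f+\im g$ be as in \eqref{eq:blaschke}, and put $\QB=(\alpha f,\alpha g,v)$ with $\alpha=\sqrt{1-v^2}$. The rational function $\mathcal{B}-e^{\im\vartheta}$ lies in $H^1(\R)$, so $\QB \in \dot H^{\frac12}(\R;\Ss^2)$. Its poles are in the lower half-plane, so its Fourier transform is supported in $[0,\infty)$. Thus $\Dx \mathcal{B} = -\im \mathcal{B}'$, that is, $\Dx f = g'$ and $\Dx g=-f'$. Using $ff'+gg'=0$, we find
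$$
\QB \wedge \Dx \QB = (\alpha f, \alpha g, v) \wedge (\alpha g', -\alpha f', 0) = (v\alpha f', v \alpha g', 0) = v \pt_x \QB .
$$
Together with rotation invariance, this finishes the proof of Theorem \ref{thm:small}. \hfill $\Box$

\appendix

\section{Grassmannian Targets} \label{sec:grass}

For Hermitian $d \times d$ matrices $Q$ with $Q^2=1$, the profile equation becomes
\begin{equation} \label{eq:grass}
Q \, (\Dx Q) - (\Dx Q) \, Q = 2\im v \, \pt_x Q .
\end{equation}
The classification of its solutions was listed as open in \cite{GL24}. Profiles that travel under the flow are characterized spectrally in \cite[Theorem 1.4]{GL26}. Our argument gives a normal form for all weak solutions.

\begin{thm}[Grassmannian Profiles]
Let $Q \in \dot H^{\frac12}(\R;\C^{d\times d})$ be nonconstant with $Q=Q^*$ and $Q^2=1$. Then $Q$ is a weak solution of \eqref{eq:grass} if and only if $|v|<1$ and, after conjugation by a constant unitary matrix,
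$$
Q = \begin{pmatrix} v & \sqrt{1-v^2}\, \Theta^* \\ \sqrt{1-v^2}\, \Theta & -v \end{pmatrix} \oplus J .
$$
Here $\Theta$ is a rational $r \times r$ matrix function, $1 \leq r \leq d/2$, which is bounded on $\C_+$ and unitary on $\R$, and $J$ is a constant diagonal matrix of size $d-2r$ with entries $\pm1$.
\end{thm}

\begin{proof}
Let $U$ be the lift of a solution to $\Ss^1$. With $\wedge$ replaced by $\frac{1}{2\im}$ times the commutator, the proofs above give $(T+v)K=0$ and $U_jU_k=0$ for $j,k \geq 1$. Let $V$ be the sum of the ranges of the $U_k$, $k \geq 1$, and let $r = \dim V \geq 1$. These $U_k$ vanish on $V$. So, with respect to $\C^d = V^\perp \oplus V$,
$$
U = \begin{pmatrix} a & w^* \\ w & b \end{pmatrix}
$$
with constant Hermitian $a,b$, where $w$ has no negative frequencies. The lower left block of $A_{0k}=0$ is $(b+v)w_k$, and the ranges of the $w_k$, $k \geq 1$, span $V$. Hence $b=-v$, and $U^2=1$ becomes
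$$
ww^* = 1-v^2, \qquad aw^* = vw^*, \qquad w^*w = 1-a^2 .
$$
The first identity gives $|v|<1$. By the third, $\ker w$ is the constant $a$-invariant subspace $F=\ker(1-a^2)$; we put $J=a|_F$. On $V^\perp \ominus F$, which is the range of $w^*$, we have $a=v$, and $(1-v^2)^{-1/2} w$ maps this space unitarily onto $V$. Step 2 of Section \ref{sec:end} shows that each entry of $w$ is rational without poles in the closed disk. Returning to $\R$, we obtain the stated form.

For the converse we may omit $J$. With $\Sigma = \mathrm{diag}(1_r,-1_r)$, the relation $\Dx\Theta=-\im\Theta'$ gives $\Dx Q = \im \Sigma Q'$. Since $Q'Q=-QQ'$, the left side of \eqref{eq:grass} equals $\im(Q\Sigma+\Sigma Q)Q' = 2\im v Q'$.
\end{proof}

\end{document}
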